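\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

\newcommand{\A}{\mathcal{L}}
\newcommand{\AI}{\mathcal{L}^{-1}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\ph}{\Phi_1}
\newcommand{\RN}{\mathbb{R}^N}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{\textbf{A Short Proof of the Global Harnack Principle\\ for Fractional Porous Medium type Equations}}
\author{Claude}
\date{Autonomous unpublished manuscript}
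\maketitle

\begin{abstract}
We give a short proof of the Global Harnack Principle of Bonforte and Fuertes Mor\'an for nonnegative solutions of $\partial_tu+\A F(u)=0$ on a bounded domain. The main observation is that a weighted time average of $F(u)$ is a supersolution of an elliptic equation. All the lower bounds then rest on one elementary maximum principle, and the upper bound on one integral estimate. No smoothing effect, regularized problem or regularity theory is needed. The bounds take an intrinsic form in which, after a waiting time, the upper and lower time factors match for every admissible $F$. They imply the three original theorems, with two corrections to the statements that are shown to be necessary.
\end{abstract}

\tableofcontents

\section{Introduction}

This note concerns two-sided pointwise bounds for nonnegative solutions of
\begin{equation}\label{eq}
\partial_tu+\A F(u)=0\qquad\text{in }(0,\infty)\times\Omega,
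\end{equation}
with zero Dirichlet conditions on a bounded $C^{1,1}$ domain $\Omega\subset\RN$. The operator $\A$ has order $2s$, and may be the Laplacian or one of its Restricted, Censored or Spectral fractional versions (RFL, CFL, SFL). The nonlinearity $F$ is convex and grows between two powers $1<m_0\le m_1$.

A Global Harnack Principle (GHP) traps $F(u(t,x))$ between two powers of the first eigenfunction $\ph$ of $\A$, with explicit time factors. For fractional operators and $F(u)=u^m$, such results are due to Bonforte and V\'azquez \cite{BV1}, Bonforte, Figalli and Ros-Oton \cite{BFR}, and Bonforte, Figalli and V\'azquez \cite{BFV2}. Bonforte and Fuertes Mor\'an \cite[Theorems 2.7--2.9]{BF} extended them to general $F$, in three versions called GHP I, II and III. The recent boundary regularity theory of Huo, Jin and Xiong \cite{HJX} takes the GHP as an input for general initial data.

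In \cite{BF}, as in \cite{BFV2}, the upper bound comes from an absolute $\LL^\infty$ bound and an iteration on the boundary exponent carried out in \cite{BFV1}. The lower bounds need smoothing effects, weighted $\LL^1$ estimates derived from them, and positive approximate solutions that must first be shown to be classical. Four contact point arguments then cover two kinds of kernel and two sizes of data. We replace this chain by the following three steps.

\medskip\noindent\textit{The upper bound by absorption. }The potential $U=\AI u$ controls $tF(u)$, as discovered in \cite{BV1,BV2}. We divide by the expected boundary profile, shifted so that it does not vanish, and take the supremum. Since $F$ is superlinear, the supremum bounds itself. Scaling arguments of this kind are classical for sublinear elliptic problems, see \cite{BK}, and \cite{V} for sublinear integral inequalities.

\medskip\noindent\textit{The weighted mass by comparison of potentials. }However concentrated $u_0$ is, its potential lies above a multiple of $\ph$ proportional to $\int u_0\ph$. The maximum principle carries such a bound from time $\tau$ to time $2\tau$ with a loss of order $\tau$, and the losses are summable. The use of potentials for this equation goes back to Pierre \cite{P}. GHP I then follows by subtracting two potentials, as in \cite{BV1}.

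\medskip\noindent\textit{Positivity by averaging in time. }For fast diffusion, time monotonicity makes $F(u(t))$ an elliptic supersolution at each fixed time, and this gives positivity, see de Pablo, Quir\'os and Ruiz-Cases \cite{PQR}. For \eqref{eq} the monotonicity has the opposite sign. However, a suitable average $w$ of $F(u)$ over $(t,2t)$ satisfies
\[
t\,\A w+\tfrac{m_0}{m_0-1}\,F^{-1}(w)\ge0 ,
\]
and it lies in the domain of $\A$ by construction. The weight is a cutoff raised to a conjugate exponent, a device familiar from \cite{HP}. We compare $w$ with a stationary barrier. The idea that a lower bound on the kernel acts as a source term in such a comparison is taken from \cite{BFR,BFV2}. Here it is used in integrated form, so no regularity is required.

\medskip\noindent\textit{Scope. }The only nonlinear result that we quote is the theorem of Crandall and Pierre \cite{CP} on existence and time monotonicity of mild solutions. The statements of \cite{BF} need two corrections: the time exponents must switch at $t=1$ rather than at the waiting time, and one critical value of $\gamma$ behaves differently. Remark \ref{rem:sharp} shows that the statements are false without these changes. The interior regularity theorem of \cite{BF} is a separate result and is not treated here.

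\medskip\noindent\textbf{Plan of the paper. }Section \ref{sec:setting} contains the assumptions and the results. The three steps above occupy Sections \ref{sec:upper}, \ref{sec:mass} and \ref{sec:lower}. Section \ref{sec:explicit} converts the estimates into the form used in \cite{BF}, and Section \ref{sec:examples} lists examples.

\begin{nota}
We write $d(x)=\operatorname{dist}(x,\partial\Omega)$, use $\wedge,\vee$ for minimum and maximum, and put $f_\pm=(\pm f)\vee0$ and
\[
p_i=\frac{m_i}{m_i-1},\qquad p=p_0\ge p_1,\qquad \sigma_1=1\wedge\frac{2sp_1}{\gamma}.
\]
Unmarked integrals are over $\Omega$, and inequalities between functions hold a.e.\ in $\Omega$. The positive constants $c,C$, and those implicit in $\lesssim$ and $\asymp$, depend only on $N,s,\gamma,m_0,m_1,F(1),\Omega,\lambda_1$ and the constants in the assumptions on $\A$. They can be read off from the proofs.
\end{nota}

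\section{Statement of the Problem}\label{sec:setting}

\subsection{The operator and its kernels}

We keep the setting and the labels of \cite{BF}. The linear operator $\A$ is densely defined in $\LL^1(\Omega)$, and:
\begin{itemize}[leftmargin=3em]
\item[(A1)] $\A$ is $m$-accretive in $\LL^1(\Omega)$.
\item[(A2)] The semigroup $P_\tau=e^{-\tau\A}$ preserves the inequalities $0\le f\le1$.
\item[(K2)] $\A$ has an inverse\footnote{A left inverse, as assumed in \cite{BF}, is also a right inverse. For $g\ge0$, the function $f_\lambda=(\lambda+\A)^{-1}g\ge0$ satisfies $f_\lambda+\lambda\AI f_\lambda=\AI g$. Hence $f_\lambda\to\AI g$ and $\A f_\lambda\to g$ as $\lambda\to0$, and $\A$ is closed.} $\AI f(x)=\int\G(x,y)f(y)\dd y$ and, for some $s,\gamma\in(0,1]$ with $2s<N$,
\[
c_0\,d(x)^\gamma d(y)^\gamma\le\G(x,y)\le\frac{c_1}{|x-y|^{N-2s}}\Big(1\wedge\frac{d(x)}{|x-y|}\Big)^\gamma\Big(1\wedge\frac{d(y)}{|x-y|}\Big)^\gamma .
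\]
\end{itemize}
The operator is understood to be symmetric, as in \cite{BF}, where symmetry is used to obtain $\ph$ and to integrate by parts against it (see also Remark \ref{rem:sym}). The first eigenfunction satisfies $\A\ph=\lambda_1\ph$ with $\lambda_1>0$, and $\ph\asymp d^\gamma$, see \cite[Section 5]{BFV1}. We normalize it by $\|\ph\|_\infty=1$.

Let $\E$ be the Dirichlet form of $\A$, with domain $H\subset\LL^2(\Omega)$. We use the following textbook facts \cite[Sections 1.3--1.4]{FOT}. The space $H$ is stable under composition with Lipschitz functions vanishing at $0$, and for $f,\varphi\in H$,
\begin{equation}\label{form}
\E(f,\varphi)=\lim_{\tau\to0^+}\frac1\tau\int(f-P_\tau f)\varphi,\qquad \E(f,f)\ge\lambda_1\int f^2 .
\end{equation}
If $g\in\LL^2(\Omega)$, then $\AI g\in H$ and $\E(\AI g,\varphi)=\int g\varphi$. For $f\in H$, the inequality $\A f\ge g$ means that $\E(f,\varphi)\ge\int g\varphi$ for all $0\le\varphi\in H$.

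For positivity at small times one assumes in addition that
\[
\A f(x)=\mathrm{P.V.}\int_{\RN}\big(f(x)-f(y)\big)K(x,y)\dd y+B(x)f(x),
\]
with $K\ge0$ symmetric and $f$ extended by zero. This formula has its usual weak meaning: for $f,\varphi\in H$,
\begin{equation}\label{kernel}
\E(f,\varphi)=\frac12\iint_{\RN\times\RN}\big(f(x)-f(y)\big)\big(\varphi(x)-\varphi(y)\big)K(x,y)\dd x\dd y+\int Bf\varphi .
\end{equation}
The two possible hypotheses are, for $x,y\in\Omega$:
\begin{itemize}[leftmargin=3em]
\item[(L1)] $K(x,y)\ge k_\Omega>0$ and $B=0$.
\item[(L2)] $K(x,y)\ge c_0\,d(x)^\gamma d(y)^\gamma$ and $B\ge0$.
\end{itemize}

\subsection{The nonlinearity}

The function $F$ is continuous and nondecreasing, $F(0)=0$, and:
\begin{itemize}[leftmargin=3em]
\item[(N1)] $F$ is $C^1$ away from $0$, the quotient $F/F'$ is Lipschitz and vanishes at $0$, and $1/m_1\le(F/F')'\le1/m_0$ for some $1<m_0\le m_1$.
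\end{itemize}
Thus $F$ is convex and strictly increasing on $[0,\infty)$, with $m_0F(r)\le rF'(r)\le m_1F(r)$. Integration gives
\begin{equation}\label{F}
\lambda^{m_1}F(r)\le F(\lambda r)\le\lambda^{m_0}F(r)\le\lambda F(r)\qquad(0\le\lambda\le1,\ r\ge0).
\end{equation}
In particular $r/F(r)$ decreases strictly from $\infty$ to $0$. We may therefore define $\Theta(t)>0$ by
\[
t\,F(\Theta(t))=\Theta(t).
\]
For $F(r)=r^m$ this is $t^{-1/(m-1)}$. In general \eqref{F} yields
\begin{equation}\label{Theta}
tF(r)\le r\quad\text{for }0\le r\le\Theta(t),\qquad\qquad \Theta(\Lambda t)\le\Lambda^{-\frac1{m_1-1}}\,\Theta(t)\quad\text{for }\Lambda\ge1 .
\end{equation}

\subsection{Minimal weak dual solutions}

A mild solution is the limit in $\LL^1(\Omega)$, locally uniformly in time, of the implicit scheme $u_{k+1}+\delta\,\A F(u_{k+1})=u_k$ as the step $\delta$ tends to $0$. The following result extends the estimate of B\'enilan and Crandall \cite{BC} to non-homogeneous $F$. It is also recalled in \cite[Section 2]{BV2}.

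\begin{thm}[Crandall--Pierre \cite{CP}]\label{thm:CP}
Assume {\rm(A1), (A2), (N1)} and let $0\le u_0\in\LL^\infty(\Omega)$. The scheme preserves order, satisfies $0\le u_k\le\|u_0\|_\infty$, and converges to a mild solution $u\in C([0,\infty);\LL^1(\Omega))$. Moreover,
\begin{equation}\label{mono}
\tau^{p}F(u(\tau))\le t^{p}F(u(t))\qquad\text{for }0<\tau\le t .
\end{equation}
\end{thm}

Set $U(t)=\AI u(t)$. Applying $\AI$ to the scheme, summing in $k$ and passing to the limit gives the dual form of the equation:
\begin{equation}\label{dual}
U(\tau)-U(t)=\int_\tau^tF(u(r))\dd r\qquad\text{for }0\le\tau\le t .
\end{equation}
For $u_0\ge0$ with $\int u_0\ph<\infty$, the \emph{minimal weak dual solution} of \cite{BV2,BF} is the increasing limit of the mild solutions with data $u_0\wedge n$.

\subsection{Main results}

We exclude the trivial datum, and define
\[
M=\int u_0\ph\in(0,\infty),\qquad T=\frac M{F(M)},\qquad \theta(t)=tF(M)\wedge\Theta(t).
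\]
Note that $\Theta(T)=M$, so that $\theta(t)=\Theta(t)$ for $t\ge T$. The upper boundary profile is
\[
\Psi=\ph^{\sigma_1}\quad\text{if }\gamma\ne2sp_1,\qquad\qquad\Psi=\ph\,(1+|\log\ph|)^{p_1}\quad\text{if }\gamma=2sp_1 .
\]

\begin{thm}[\textbf{GHP, intrinsic form}]\label{thm:main}
Assume {\rm(A1), (A2), (K2), (N1)}, and let $u$ be the minimal weak dual solution with datum $u_0$. Then
\begin{equation}\label{upper}
F(u(t))\lesssim F(\Theta(t))\,\Psi\qquad\text{for all }t>0 .
\end{equation}
\begin{enumerate}[label={\rm(\Roman*)},leftmargin=3em]
\item If $\gamma<2sp_1$, there is a constant $\Lambda>1$ such that
\[
F(u(t))\asymp F(\Theta(t))\,\ph\qquad\text{for all }t>\Lambda T .
\]
\item If {\rm(L1)} holds, then
\[
F(\theta(t))\,\ph\lesssim F(u(t))\lesssim F(\Theta(t))\,\ph\qquad\text{for all }t>0 .
\]
\item If {\rm(L2)} holds, then $u(t)\gtrsim\theta(t)\ph$, and hence
\[
F(\theta(t))\,\ph^{m_1}\lesssim F(u(t))\lesssim F(\Theta(t))\,\Psi\qquad\text{for all }t>0 .
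\]
\end{enumerate}
\end{thm}

Estimating $F$ by powers gives the three theorems of \cite{BF}. Let $t_*=c_*(M^{1-m_0}\vee M^{1-m_1})$. Put $(i,j)=(0,1)$ for $t\le1$ and $(i,j)=(1,0)$ for $t\ge1$, and
\[
\ell(t)=\begin{cases}(1\wedge t/t_*)^{m_1p_1}\,t^{-p_j}&\text{if }M\le1,\\[2pt] (t/t_*)^{m_1}\wedge(t_*/t)^{p_0}&\text{if }M>1.\end{cases}
\]

\begin{cor}[\textbf{GHP I, II, III}]\label{cor:main}
For a suitable constant $c_*$, in the three cases of Theorem \ref{thm:main} we have, respectively,
\begin{align*}
&{\rm(I)}&t^{-p_j}\,\ph&\lesssim F(u(t))\lesssim t^{-p_i}\,\ph&&\text{for }t\ge t_*,\\
&{\rm(II)}&\ell(t)\,\ph&\lesssim F(u(t))\lesssim t^{-p_i}\,\ph&&\text{for }t>0,\\
&{\rm(III)}&\ell(t)\,\ph^{m_1}&\lesssim F(u(t))\lesssim t^{-p_i}\,\Psi&&\text{for }t>0 .
\end{align*}
\end{cor}

\begin{rem}[Sharpness, and comparison with \cite{BF}]\label{rem:sharp}
The corollary differs from \cite[Theorems 2.7--2.9]{BF} in three places.
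\begin{enumerate}[leftmargin=*]
\item \textit{The switching time.} In those theorems the indices $i,j$ switch at $t_*$ instead of $1$. This matters only if $m_0<m_1$ and $t$ lies between $1$ and $t_*$, and there the switch at $t_*$ is impossible. At $t=t_*$, the two sides of GHP I would give $t_*^{-p_0}\lesssim t_*^{-p_1}$, which fails as $M\to\infty$. Those of GHP II and III would give $t_*^{-p_1}\lesssim t_*^{-p_0}$, which fails as $M\to0$. Each affected bound also fails separately: apply Theorem \ref{thm:main}(II) at $t=t_*$ to the RFL, with $F(r)=r^{m_0}$ or $F(r)=r^{m_1}$. The upper bound actually derived in \cite[Theorem 3.10]{BF} does switch at a fixed time.

\item \textit{The critical case $\gamma=2sp_1$.} Here $\sigma_1=1$, so this case is formally included in GHP I and III of \cite{BF}, without a logarithm. Take the SFL, for which $\gamma=1$, with $F(r)=r^m$ and $2s=1-1/m$. By \cite[Theorem 3.2]{BFV2} there is a solution $(1+t)^{-1/(m-1)}S(x)$ with $S^m\asymp\Psi$, so the upper bound needs the logarithm. The lower bound of GHP I fails too. For the SFL the upper estimate in (K2) is two-sided, and integration over an interior cone gives $\AI(\ph^{1/m})\gtrsim\ph|\log\ph|$ near $\partial\Omega$. But if $u_0=\ph$, then $U(t)\le\ph/\lambda_1$ by \eqref{dual}, so $u(t)\gtrsim\ph^{1/m}$ never holds. Part (II) is valid in the critical case without change.

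\item \textit{The alternative $\sigma_1<1$ in GHP II.} It is allowed in \cite{BF} when $K(x,y)\lesssim|x-y|^{-N-2s}$ and $\ph\in C^\gamma(\overline\Omega)$. Lemma \ref{lem:empty} shows that no operator meets these conditions, so no case is lost.
\end{enumerate}
\end{rem}

\noindent\textit{Reduction to bounded data. }The quantities $T$ and $\theta(t)$ are continuous in $M$, so all the estimates of Theorem \ref{thm:main} pass to the increasing limit from the data $u_0\wedge n$. In Sections \ref{sec:upper}--\ref{sec:lower} we therefore let $u$ be the bounded mild solution of Theorem \ref{thm:CP}.

\section{Upper Bounds}\label{sec:upper}

\subsection{Two basic tools}

Inserting \eqref{mono} in \eqref{dual} gives the pointwise estimates of \cite{BV1,BV2}: for $0<\tau<t$,
\begin{equation}\label{point}
(\tau/t)^p\,F(u(\tau))\le\frac{U(\tau)-U(t)}{t-\tau}\le(t/\tau)^p\,F(u(t)).
\end{equation}
The first inequality, used at the times $t$ and $2t$, implies
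\begin{equation}\label{fub}
t\,F(u(t))\le2^p\,U(t).
\end{equation}

The second tool is a maximum principle. Put $\omega=1$ when (L1) is assumed, and $\omega=\ph$ when (L2) is assumed. In both cases $K(x,y)\ge\kappa\,\omega(x)\ph(y)$ in $\Omega\times\Omega$, for a constant $\kappa>0$. When no kernel is assumed, put $\omega=0$ and $\kappa=1$.

\begin{lem}[\textbf{Maximum principle}]\label{lem:mp}
Let $f\in H$ and $g\in\LL^2(\Omega)$ satisfy $\A f\ge g$. If
\[
g\ge-\kappa\,\omega\int f_+\ph\qquad\text{on the set }\{f<0\},
\]
and in particular if $g\ge0$ on that set, then $f\ge0$.
\end{lem}

\begin{proof}
By \eqref{form} we always have $\E(f_+,f_-)\le0$. If there is a kernel, \eqref{kernel} gives $\E(f_+,f_-)=-\iint f_-(x)f_+(y)K(x,y)\dd x\dd y$. In every case, therefore,
\[
\lambda_1\int f_-^2\le\E(f_-,f_-)=\E(f_+,f_-)-\E(f,f_-)\le-\kappa\int f_-\omega\int f_+\ph-\int gf_-\le0 .\qedhere
\]
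\end{proof}

\begin{rem}\label{rem:sym}
Once $\ph\asymp d^\gamma$ is given, \eqref{upper} and part (I) do not need symmetry. Their proofs use Lemma \ref{lem:mp} only for $f\in\operatorname{dom}(\A)$ with $\A f\ge0$ on $\{f<0\}$. For such $f$, positivity of $P_\tau$ gives $f_--P_\tau f_-\le-\mathbf 1_{\{f<0\}}(f-P_\tau f)$. Applying $\tau^{-1}\AI$ and letting $\tau\to0$, we get $f_-\le-\AI(\mathbf 1_{\{f<0\}}\A f)\le0$.
\end{rem}

\subsection{Proof of the upper bounds}

Let $h(r)=1$ for $r\ge1$, and for $0<r\le1$ let
\[
h(r)=r^{\gamma\sigma_1}\quad\text{if }\gamma\ne2sp_1,\qquad\qquad h(r)=r^\gamma\,(1+2s|\log r|)^{p_1}\quad\text{if }\gamma=2sp_1 .
\]
Then $h$ is nondecreasing, $h(r)/r$ is nonincreasing, and $h(d)\asymp\Psi$.

\begin{lem}[\textbf{Green function estimate}]\label{lem:green}
Let $h_\ve=h(d+\ve)$ with $0<\ve<1$. Then $\AI(h_\ve^{1/m_1})\le C_1h_\ve$, with $C_1\ge1$ independent of $\ve$.
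\end{lem}

\begin{proof}
Fix $x$, and put $\rho=d(x)+\ve$ and $R=1+\operatorname{diam}\Omega$. If $|x-y|=r$, then
\[
h_\ve(y)\le h(\rho+r)\le2h(\rho\vee r),\qquad \G(x,y)\le c_1r^{2s-N}(1\wedge\rho/r)^\gamma .
\]
In polar coordinates this gives
\[
\AI(h_\ve^{1/m_1})(x)\lesssim\rho^{2s}h(\rho)^{1/m_1}+\rho^\gamma\int_\rho^Rr^{2s-\gamma}\,h(r)^{1/m_1}\,\frac{\mathrm{d}r}r .
\]
Recall that $1/m_1=1-1/p_1$. If $\gamma<2sp_1$, then $r^{2s-\gamma}h(r)^{1/m_1}\asymp r^{2s-\gamma/p_1}$ is a positive power, so both terms are $\lesssim\rho^\gamma$. If $\gamma>2sp_1$, it is comparable to the negative power $r^{2sp_1-\gamma}$, so both terms are $\lesssim\rho^{2sp_1}$. If $\gamma=2sp_1$, it is comparable to $(1+|\log r|)^{p_1-1}$, so both terms are $\lesssim\rho^\gamma(1+|\log\rho|)^{p_1}$. In each case the bound is comparable to $h(\rho)$.
\end{proof}

\begin{prop}[\textbf{Upper bounds}]\label{prop:upper}
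For all $t>0$,
\[
U(t)\le C_2\,\Theta(t)\,\Psi\qquad\text{and}\qquad F(u(t))\le2^pC_2\,F(\Theta(t))\,\Psi .
\]
Under {\rm(L1)}, the same holds with $\ph$ in place of $\Psi$.
\end{prop}

\begin{proof}
Write $\Theta=\Theta(t)$. Since $\Theta/t=F(\Theta)$, the second bound follows from the first by \eqref{fub}.

Let $A$ be the least number $\ge1$ such that $F(u(t))\le A\,F(\Theta)\,h_\ve$. It is finite, because $u$ is bounded and $h_\ve\ge h(\ve)>0$. By \eqref{F} we have $A\,F(\Theta)\,h_\ve\le F(A^{1/m_0}\Theta\, h_\ve^{1/m_1})$. Hence, by Lemma \ref{lem:green},
\begin{equation}\label{absorb}
u(t)\le A^{1/m_0}\,\Theta\,h_\ve^{1/m_1}\qquad\text{and}\qquad U(t)\le C_1A^{1/m_0}\,\Theta\,h_\ve .
\end{equation}
Now \eqref{fub} and the minimality of $A$ give $A\le2^pC_1A^{1/m_0}$, that is, $A\le(2^pC_1)^p$. Letting $\ve\to0$ in \eqref{absorb} proves the first bound.

Assume (L1). By \eqref{absorb} we have $u(t)\lesssim\Theta$, so it suffices to show that $\AI1\lesssim\ph$. Let $f=b\ph-\AI1$, with the constant $b>0$ chosen so that $\kappa\int f\ph=1$. Then $\A f\ge-1\ge-\kappa\int f_+\ph$, and $f\ge0$ by Lemma \ref{lem:mp}.
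\end{proof}

This proves all the upper bounds of Theorem \ref{thm:main}.

\section{Potentials and Weighted $\LL^1$ Estimates}\label{sec:mass}

Put $M_t=M\wedge\Theta(t)$, so that $\theta(t)=tF(M_t)$.

\begin{prop}[\textbf{Lower bound for the potential}]\label{prop:mass}
For all $t>0$,
\[
U(t)\ge c_3\,M_t\,\ph\qquad\text{and}\qquad\int F(u(t))\,\ph\gtrsim\frac{\theta(t)}t .
\]
\end{prop}

\begin{proof}
By (K2) there is $c_2\in(0,1/\lambda_1]$ with $\G(x,y)\ge2c_2\ph(x)\ph(y)$. Fix $0<a\le M$.

\textbf{Step 1:} \textit{Doubling the time.} We claim that, if $b\le c_2a$ and $b'=b-2^p\tau F(a)$, then
\[
U(\tau)\ge b\,\ph\quad\Longrightarrow\quad U(2\tau)\ge b'\,\ph .
\]
Let $f=U(2\tau)-b'\ph$. On the set $\{f<0\}$, \eqref{point} and \eqref{F} give
\[
F(u(2\tau))\ge\frac{U(\tau)-U(2\tau)}{2^p\tau}\ge F(a)\,\ph\ge F(a\ph).
\]
Thus $\A f=u(2\tau)-\lambda_1b'\ph\ge(a-\lambda_1b')\ph\ge0$ on that set, and Lemma \ref{lem:mp} proves the claim.

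\textbf{Step 2:} \textit{Summation.} By continuity at time $0$, we have $\int u(2^{-n}t)\ph\ge a/2$ for large $n$, and so $U(2^{-n}t)\ge c_2a\ph$. Apply Step 1 with $\tau=2^{-n}t,\dots,t/4,t/2$. These times add up to less than $t$, so
\[
U(t)\ge\big(c_2a-2^p\,tF(a)\big)\ph .
\]
Take $a=\eta M_t$, where $\eta\in(0,1]$ is a constant with $2^p\eta^{m_0-1}\le c_2/2$. By \eqref{F} and \eqref{Theta} we have $tF(a)\le\eta^{m_0}M_t$. The first bound follows, with $c_3=c_2\eta/2$.

Consequently $\int u(t)\ph=\lambda_1\int U(t)\ph\gtrsim M_t$. Jensen's inequality and \eqref{F} then give $\int F(u(t))\ph\gtrsim F(M_t)=\theta(t)/t$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

\subsection{Large times}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:main}\,{\rm(I)}]
Here $\Psi=\ph$. Fix $\Lambda>1$ with $C_2\Lambda^{-1/(m_1-1)}\le c_3/2$. Let $t>\Lambda T$ and $\tau=t/\Lambda$, so that $M_\tau=\Theta(\tau)$. By \eqref{point}, Propositions \ref{prop:mass} and \ref{prop:upper}, and \eqref{Theta},
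\[
\Lambda^p\,t\,F(u(t))\ge U(\tau)-U(t)\ge\big(c_3\Theta(\tau)-C_2\Theta(t)\big)\ph\ge\frac{c_3}2\,\Theta(\tau)\,\ph .
\]
Since $\Theta(\tau)\ge\Theta(t)=tF(\Theta(t))$, this is the required bound.
\end{proof}

\subsection{Averages in time}

Fix $t>0$. For $0\le\xi\le1$ write $u^\xi=u((2-\xi)t)$, and define the bounded functions
\[
w=\int_0^1\xi^{p}F(u^\xi)\dd\xi,\qquad v=\int_0^1\xi^{p-1}u^\xi\dd\xi .
\]

\begin{lem}[\textbf{Reduction to an elliptic problem}]\label{lem:avg}
We have $w\in H$ and
\[
t\,\A w+p\,v=u(t),\qquad F(v)\le w,\qquad\frac{2^{-p}}{p+1}\,F(u(t))\le w\le2^pF(u(2t)).
\]
\end{lem}

\begin{proof}
By \eqref{dual}, $\AI(u(t)-u^\xi)=t\int_\xi^1F(u^\zeta)\dd\zeta$. Multiplying by $p\,\xi^{p-1}$ and integrating over $(0,1)$ gives $\AI(u(t)-pv)=tw$. This proves that $w\in H$, and the equation. Next, $(p-1)m_0=p$, so Jensen's inequality and \eqref{F} give
\[
F(v)\le\int_0^1F(\xi^{p-1}u^\xi)\dd\xi\le\int_0^1\xi^{p}F(u^\xi)\dd\xi=w .
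\]
Finally, $2^{-p}F(u(t))\le F(u^\xi)\le2^pF(u(2t))$ by \eqref{mono}, which gives the last assertion.
\end{proof}

\subsection{Positivity for all times and all data}

\begin{proof}[Proof of the lower bounds in Theorem \ref{thm:main}\,{\rm(II)} and {\rm(III)}]
Let $a=\ve\,\theta(t)$, where the constant $\ve\in(0,1]$ is chosen below, and let
\[
\psi=F(a)\,\ph\quad\text{under (L1)},\qquad\qquad\psi=F(a\ph)\quad\text{under (L2)}.
\]

\textbf{Step 1:} \textit{The barrier.} In both cases $\psi\in H$ and
\begin{equation}\label{barrier}
\psi\le F(a\omega)\le\frac at\,\omega,\qquad\qquad\A\psi\le m_1\lambda_1\psi .
\end{equation}
The first chain follows from $\ph\le1$ and \eqref{Theta}, because $a\omega\le\Theta(t)$. The last inequality is clear under (L1). Under (L2) it is a Kato type inequality, cf.\ \cite{CC,BFV2}. Indeed, $F$ is convex with $F(0)=0$ and $P_\tau$ is sub-Markovian, so Jensen's inequality and \eqref{F} give
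\[
P_\tau\psi\ge F(aP_\tau\ph)=F(e^{-\lambda_1\tau}a\ph)\ge e^{-m_1\lambda_1\tau}\psi ,
\]
and we conclude by \eqref{form}.

\textbf{Step 2:} \textit{Comparison.} Let $f=w-\psi$. By Lemma \ref{lem:avg} and \eqref{barrier},
\[
\A f\ge g:=-\frac pt\,v-m_1\lambda_1\psi .
\]
On $\{f<0\}$ we have $F(v)\le w<\psi\le F(a\omega)$, hence $v\le a\omega$. Therefore
\[
g\ge-\ve\,(p+m_1\lambda_1)\,\frac{\theta(t)}t\,\omega\qquad\text{on }\{f<0\}.
\]
On the other hand, Lemma \ref{lem:avg} and Proposition \ref{prop:mass} give $\int w\ph\ge c_4\theta(t)/t$ for a constant $c_4$. Thus
\[
\int f_+\ph\ge\int w\ph-\int\psi\ph\ge\big(c_4-\ve|\Omega|\big)\frac{\theta(t)}t .
\]
With $\ve=1\wedge\dfrac{\kappa c_4}{p+m_1\lambda_1+\kappa|\Omega|}$, Lemma \ref{lem:mp} applies and gives $w\ge\psi$.

\textbf{Step 3:} \textit{Conclusion.} By Lemma \ref{lem:avg} we obtain $F(u(2t))\ge2^{-p}\psi$. Also $\theta(2t)\le2\theta(t)$, so $a\ge\frac\ve2\theta(2t)$. In view of \eqref{F}, this means that $F(u(2t))\gtrsim F(\theta(2t))\ph$ under (L1). Under (L2) it means that $u(2t)\gtrsim\theta(2t)\ph$, and hence $F(u(2t))\gtrsim F(\theta(2t))\ph^{m_1}$. Since $t>0$ is arbitrary, the proof of Theorem \ref{thm:main} is complete.
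\end{proof}

\section{The Estimates in Explicit Form}\label{sec:explicit}

\begin{proof}[Proof of Corollary \ref{cor:main}]
By \eqref{F}, $F(r)/F(1)$ lies between $r^{m_0}$ and $r^{m_1}$. This has two consequences. First, $t_*\ge c_*F(1)T$, so in case (I) the choice $c_*=2\Lambda/F(1)$ ensures $t_*>\Lambda T$. In the other cases any fixed $c_*$ will do. Second, $F(\Theta(t))=F(1)\Theta(t)^m$ for some $m=m(t)\in[m_0,m_1]$. Hence $F(\Theta(t))\asymp t^{-m/(m-1)}$, and
\[
t^{-p_j}=t^{-p_0}\wedge t^{-p_1}\lesssim F(\Theta(t))\lesssim t^{-p_0}\vee t^{-p_1}=t^{-p_i}.
\]
This gives (I) and all the upper bounds. Since $F(\theta(t))=F(tF(M))\wedge F(\Theta(t))$, it remains to check that $\ell(t)\lesssim t^{-p_j}$ and $\ell(t)\lesssim F(tF(M))$.

If $M\le1$, the first inequality is obvious. For the second, let $\tau=t\wedge t_*$. Then $\tau M^{m_1}\le c_*$ and $tF(M)\gtrsim\tau M^{m_1}$, so
\[
F(tF(M))\gtrsim(\tau M^{m_1})^{m_1}\asymp(\tau/t_*)^{m_1p_1}\,\tau^{-p_1}\ge\ell(t).
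\]
If $M>1$, then $t_*\le c_*$, so $\ell(t)\le1\wedge(c_*/t)^{p_0}\lesssim t^{-p_j}$. Moreover $tF(M)\gtrsim tM^{m_0-1}\asymp t/t_*$, and so $F(tF(M))\gtrsim(1\wedge t/t_*)^{m_1}\ge\ell(t)$.
\end{proof}

The next lemma justifies the last point of Remark \ref{rem:sharp}.

\begin{lem}\label{lem:empty}
Assume {\rm(A1), (A2), (K2), (L1)}, that $K(x,y)\lesssim|x-y|^{-N-2s}$, and that $\ph\in C^\gamma(\overline\Omega)$. Then $\gamma\le2s$. In particular $\sigma_1=1$.
\end{lem}

\begin{proof}
Suppose that $\gamma>2s$. The zero extension of $\ph$ is in $C^\gamma(\RN)$, so the integral defining $\A\ph(x)$ converges absolutely, uniformly in $x$. By \eqref{kernel} it equals $\lambda_1\ph(x)$ a.e. Splitting the integrand into its positive and negative parts, we get
\[
0\le\lambda_1\ph(x)\le C\int_{\RN}\frac{\ph(x)\wedge|z|^\gamma}{|z|^{N+2s}}\dd z-k_\Omega\int\big(\ph(y)-\ph(x)\big)_+\dd y .
\]
As $d(x)\to0$, the right-hand side tends to $-k_\Omega\int\ph<0$, a contradiction.
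\end{proof}

\section{Examples of Operators}\label{sec:examples}

The operators below satisfy (A1), (A2) and (K2). The RFL and the CFL satisfy (L1), and the SFL satisfies (L2), see \cite[Section 7]{BF} and the references given there. For every $F$ satisfying (N1), Theorem \ref{thm:main} bounds $F(u(t))$ as follows, up to constants.

\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|c|}
\hline
Operator&$\gamma$&Times&Lower bound&Upper bound\\ \hline
Laplacian, $N\ge3$&$1$&$t>\Lambda T$&$F(\Theta(t))\,d$&$F(\Theta(t))\,d$\\ \hline
RFL&$s$&$t>0$&$F(\theta(t))\,d^s$&$F(\Theta(t))\,d^s$\\ \hline
CFL, $s>1/2$&$2s-1$&$t>0$&$F(\theta(t))\,d^{2s-1}$&$F(\Theta(t))\,d^{2s-1}$\\ \hline
SFL&$1$&$t>0$&$F(\theta(t)\,d)$&$F(\Theta(t))\,\Psi$\\ \hline
SFL, $2sp_1>1$&$1$&$t>\Lambda T$&$F(\Theta(t))\,d$&$F(\Theta(t))\,d$\\ \hline
\end{tabular}
\end{center}

\end{document}
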